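\documentclass{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CPo}{\mathrm{CPo}}
\newcommand{\CBin}{\mathrm{CBin}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}

\begin{document}

\begin{frontmatter}
\title{Tail thresholds for maximum entropy and monotone convergence\\
in the compound Poisson limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compound Poisson measures are known to have a maximum entropy property when they are log-concave. We show that, at large intensity, the property is decided by the tail of the jump distribution $Q$, and we locate the thresholds for both of the standard comparison classes. First, for any $Q$ with a finite logarithmic moment, the compound Poisson law maximizes entropy among compounds of ultra-log-concave laws at some intensity if and only if it does so at all large intensities, if and only if $Q$ has a finite exponential moment. Second, let $Q$ be aperiodic and attracted to a stable law of index $\alpha\in(0,2]$, and let the intensity be large. If $\alpha>1/2$, compound binomials maximize entropy among compound Bernoulli sums, and their entropies increase strictly to that of the compound Poisson limit. If $\alpha<1/2$, all these inequalities are reversed. The transition at $\alpha=1/2$ comes from an inequality for the Fisher information of one-sided stable laws. No shape assumption is made on $Q$ or on the limit.
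\end{abstract}
\end{frontmatter}

\section{Introduction}

The central limit theorem can be read as a second law of thermodynamics. Along normalized sums of independent, identically distributed (i.i.d.) variables with finite variance, the differential entropy increases \cite{ABBN}. Once finite, it converges to the entropy of the Gaussian \cite{barron}, the largest value that the variance allows. The law of small numbers has the same form:
\begin{equation}\label{eq:second}
H(\mathrm{Bin}(n,\lambda/n))\uparrow H(\mathrm{Po}(\lambda))
=\sup\{H(P):\ P\text{ a Bernoulli sum with mean }\lambda\},
\end{equation}
where $H(P)=-\sum_xP(x)\log P(x)$; see \cite{mateev,shepp,harremoes}. Johnson \cite{johnson} enlarged the class in (\ref{eq:second}) to all ultra-log-concave laws, and Yu \cite{yu-mono} extended the monotonicity to thinned sums of such laws.

Johnson, Kontoyiannis and Madiman \cite{JKM} set out to build the same picture for compound Poisson limits. An example of Chi, reported there, shows that the analog of (\ref{eq:second}) can fail at small intensity. They proved the maximum entropy property when both the jump distribution and the compound law are log-concave, and they asked for necessary and sufficient conditions. Among their motivations was the proposal of Gnedenko and Korolev \cite{GK} to look for extremal entropy properties of limit laws, beginning with the stable laws.

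Later work has widened the comparison class. Yu \cite{yu-cp} derived the results of \cite{JKM} from a convex ordering, under weaker hypotheses, and Daly \cite{daly16,daly26} treated negatively dependent summands. These arguments still require the maximizer to be log-concave, which is a severe restriction. It fails at every intensity if the jumps never equal $1$, or if they have no exponential moment. In particular it excludes every compound Poisson law attracted to a non-Gaussian stable law.

Here we remove the log-concavity assumption and answer the question of \cite{JKM} at large intensity. The two classes have different answers. For compounds of ultra-log-concave laws, the condition is the existence of an exponential moment. For compound Bernoulli sums with jumps in a stable domain of attraction, the analog of (\ref{eq:second}) holds in full when the index exceeds $1/2$. When the index is below $1/2$, entropy \emph{decreases} along the limit theorem, and the compound Poisson law has \emph{minimum} entropy. In both cases this gives an extremal property of the kind sought in \cite{GK} for the discrete stable laws of \cite{SvH}.

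Two devices are taken from earlier work: the comparison of entropies through a cross-entropy \cite{johnson,JKM}, and differentiation along a path that equalizes the Bernoulli parameters \cite{mateev,shepp,JKM}. In those papers the sign of the result comes from pointwise convexity. Here it comes from a scaling limit. The main difficulty is to pass to that limit uniformly over competitors that may be arbitrarily close to the maximizer, with no local information about the jump distribution. Bounds on score functions in stable limit theorems appear, for a different purpose, in \cite{BCG}.

Section~2 states the results. Sections~3 and~4 treat the compound Poisson and compound binomial distributions. Section~5 identifies the critical index, Section~6 gives combinatorial consequences, and Section~7 describes what remains open.

\section{Maximum Entropy Results}

Throughout, $X,X_1,X_2,\ldots$ are i.i.d.\ with law $Q$ on $\Nat=\{1,2,\ldots\}$, and $S_y=X_1+\cdots+X_y$. We write $D(\cdot\|\cdot)$ for relative entropy and $\Pi_\lambda$ for the Poisson law with mean $\lambda$.

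\begin{definition}
For a law $P$ on $\Z_+$, let $C_QP=\sum_yP(y)Q^{*y}$. For $\vp\in[0,1]^n$, let $b_{\vp}$ be the law of a sum of independent Bernoulli$(p_i)$ variables, and let $\Pc_n(\lambda)=\{\vp\in[0,1]^n:\sum_ip_i=\lambda\}$. We write
\[
\CPo(\lambda,Q)=C_Q\Pi_\lambda,\qquad \CBin(n,p,Q)=C_Qb_{(p,\ldots,p)}.
\]
A law $P$ is \emph{ultra-log-concave} if its support is an interval and $\log(P/\Pi_\lambda)$ is concave on that interval.
\end{definition}

The first result requires only a logarithmic moment, which ensures that the entropies involved are finite.

\begin{theorem}\label{thm:poi}
Suppose that $E\log X<\infty$, and consider the property
\begin{equation}\label{eq:ME}
H(\CPo(\lambda,Q))=\max\{H(C_QP):\ P\text{ ultra-log-concave with mean }\lambda\}.
\end{equation}
The following are equivalent:
\begin{itemize}
\item[(i)] (\ref{eq:ME}) holds for some $\lambda>0$;
\item[(ii)] (\ref{eq:ME}) holds for all sufficiently large $\lambda$;
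\item[(iii)] $Ee^{\theta X}<\infty$ for some $\theta>0$.
\end{itemize}
Under (iii), for all sufficiently large $\lambda$ and every ultra-log-concave $P\neq\Pi_\lambda$ with mean $\lambda$,
\[
D(C_QP\|\CPo(\lambda,Q))<H(\CPo(\lambda,Q))-H(C_QP).
\]
\end{theorem}

For Bernoulli sums, much heavier tails are allowed.

\begin{definition}
The law $Q$ is \emph{aperiodic} if the differences of points in its support generate $\Z$. It has \emph{index} $\alpha\in(0,2)$ if $\Pr(X>x)$ is regularly varying with exponent $-\alpha$. It has index $2$ if $E[X^2;X\le x]$ is slowly varying, as it is whenever $EX^2<\infty$. For $t\ge1$ put
\[
h(a)=E\min(X^2/a^2,1),\qquad a_t=\sup\{a:h(a)\ge1/t\},\qquad \eps_t=E\min(X/a_t,1).
\]
\end{definition}

A nondegenerate $Q$ has index $\alpha$ exactly when it is attracted to an $\alpha$-stable law, and $a_t$ is then a norming function \cite[XVII.5]{feller}. For $\alpha\in(0,1)$, let $Z_\alpha$ be the positive stable variable with $Ee^{-uZ_\alpha}=e^{-u^\alpha}$. Write $J(f)=\int f'^2/f$ for the Fisher information of a density $f$, let $I_\alpha$ be the Fisher information of the density of $\log Z_\alpha$, and set
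\[
\kappa_\alpha=\frac{I_\alpha}{\alpha^2}-\frac1\alpha .
\]

\begin{theorem}\label{thm:bin}
Let $Q$ be aperiodic with index $\alpha\in(0,2]$. For $n\ge\lambda+1$ and nonconstant $\vp\in\Pc_n(\lambda)$, put
\[
\Gamma(\vp)=\frac{H(\CBin(n,\lambda/n,Q))-H(C_Qb_{\vp})}{\sum_{i=1}^n(p_i-\lambda/n)^2}.
\]
\begin{itemize}
\item[(a)] If $\alpha\ge1$, there are positive constants $c,C,\lambda_0$, depending only on $Q$, such that $c\eps_\lambda^2\le\Gamma(\vp)\le C\eps_\lambda^2$ whenever $\lambda\ge\lambda_0$.
\item[(b)] If $\alpha<1$, then $2\lambda^2\Gamma(\vp)\to\kappa_\alpha$ as $\lambda\to\infty$, uniformly in $n$ and $\vp$.
\item[(c)] The constant $\kappa_\alpha$ is positive for $\alpha>1/2$, zero for $\alpha=1/2$, and negative for $\alpha<1/2$.
\end{itemize}
\end{theorem}

The uniformity in $n$ and $\vp$ turns these estimates into exact inequalities.

\begin{corollary}\label{cor:second}
Let $Q$ be aperiodic with index $\alpha\ne1/2$. There is $\lambda_0(Q)$ such that the following holds for every $\lambda\ge\lambda_0(Q)$, with $n$ running over all integers $n\ge\lambda$. If $\alpha>1/2$, then
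\[
H(\CBin(n,\lambda/n,Q))\uparrow H(\CPo(\lambda,Q))
=\sup\Big\{H(C_Qb_{\vp}):\vp\in\bigcup_k\Pc_k(\lambda)\Big\}.
\]
If $\alpha<1/2$, then
\[
H(\CBin(n,\lambda/n,Q))\downarrow H(\CPo(\lambda,Q))
=\inf\Big\{H(C_Qb_{\vp}):\vp\in\bigcup_k\Pc_k(\lambda)\Big\}.
\]
The monotonicity is strict. For $n\ge\lambda+1$, the constant vector is the unique maximizer (respectively, minimizer) of $H(C_Qb_{\vp})$ on $\Pc_n(\lambda)$.
\end{corollary}

\begin{example}
None of the following compound Poisson laws is log-concave at any intensity.
\begin{enumerate}
\item If $Q$ is uniform on $\{2,3\}$, then $\CPo(\lambda,Q)$ has maximal entropy in both classes for large $\lambda$.
\item If $Q(x)\propto e^{-\sqrt x}$, then $\CPo(\lambda,Q)$ has maximal entropy among compound Bernoulli sums for large $\lambda$, but (\ref{eq:ME}) fails for every $\lambda$.
\item The discrete stable law with generating function $\exp(-\lambda(1-z)^\alpha)$, $0<\alpha<1$, is compound Poisson with aperiodic jumps of index $\alpha$. For large $\lambda$ it has maximal entropy among the corresponding compound Bernoulli sums if $\alpha>1/2$, and minimal entropy if $\alpha<1/2$.
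\end{enumerate}
\end{example}

In the proofs, $c$ and $C$ denote positive constants that may change from line to line and depend only on $Q$, unless stated otherwise.

\section{The Compound Poisson Distribution and Exponential Moments}

We prove Theorem~\ref{thm:poi}. Dividing $X$ by an integer changes no entropy, so we assume that the support of $Q$ has greatest common divisor $1$. Put
\[
\mu=\CPo(\lambda,Q),\qquad \ell=-\log\mu,\qquad \varphi(y)=E\,\ell(S_y).
\]
Since $\mu\ge\Pi_\lambda(y)Q^{*y}$,
\begin{equation}\label{eq:crude}
0\le\varphi(y)\le H(Q^{*y})-\log\Pi_\lambda(y).
\end{equation}
For the laws $P$ considered below,
\begin{equation}\label{eq:cross}
\sum_yP(y)\varphi(y)=H(C_QP)+D(C_QP\|\mu),
\end{equation}
and this equals $H(\mu)$ when $P=\Pi_\lambda$.

\subsection{Sufficiency}

Assume (iii). Let $m=EX$, $m_2=EX^2$ and $\sigma^2=m_2-m^2\ge0$. We use the coordinate $z=(y-\lambda)/\sqrt\lambda$, and we set $\tilde\varphi=\varphi-\frac12\log(2\pi\lambda m_2)$.

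\begin{lemma}\label{lem:phi}
For all large $\lambda$ and all $y\ge0$,
\begin{equation}\label{eq:phibounds}
c\min(z^2,|z|\sqrt\lambda)-C\le\tilde\varphi(y)\le C(1+z^2).
\end{equation}
Moreover, $\tilde\varphi(y)-(\sigma^2+m^2z^2)/(2m_2)\to0$ as $\lambda\to\infty$, uniformly for bounded $z$.
\end{lemma}

\begin{proof}
Let $M(\theta)=Ee^{\theta X}$ be finite for $|\theta|\le2\theta_0$. For $|\theta|\le\theta_0$, define the probability law $\mu_\theta$ by
\begin{equation}\label{eq:tilt}
\ell(x)=-\log\mu_\theta(x)+\theta x-\lambda(M(\theta)-1).
\end{equation}
Its characteristic function is $\exp\{\lambda(M(\theta+i\xi)-M(\theta))\}$. By the assumption on the support, this has modulus at most $e^{-c\lambda\xi^2}$ for $|\xi|\le\pi$. Fourier inversion gives, uniformly in $\theta$,
\[
\sup_x\mu_\theta(x)\le\frac C{\sqrt\lambda},\qquad
\mu_\theta(x)=\frac{1+o(1)}{\sqrt{2\pi\lambda M''(\theta)}}\quad\text{if }x=\lambda M'(\theta).
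\]
Taking expectations at $x=S_y$ in (\ref{eq:tilt}) yields $\tilde\varphi(y)\ge\theta m(y-\lambda)-C\lambda\theta^2-C$. Optimizing over $|\theta|\le\theta_0$ gives the lower bound in (\ref{eq:phibounds}).

Choose $\eta\in(0,1)$ so that every $x$ with $|x-\lambda m|\le2\eta\lambda m$ equals $\lambda M'(\theta)$ for some $|\theta|\le\theta_0$. For such $x$, with $w=(x-\lambda m)/\sqrt\lambda$, Taylor expansion in (\ref{eq:tilt}) gives
\begin{equation}\label{eq:ell}
\ell(x)-\tfrac12\log(2\pi\lambda m_2)=\frac{w^2}{2m_2}+O\Big(\frac{|w|+|w|^3}{\sqrt\lambda}\Big)+o(1).
\end{equation}
In particular the left side is at most $C(1+w^2)$.

Suppose that $|y-\lambda|\le\eta\lambda$, and let $B=\{|S_y-\lambda m|>2\eta\lambda m\}$. By Chernoff's bound, $\Pr(B)$ and $E[S_y;B]$ are exponentially small in $\lambda$. Use $\mu\ge\Pi_\lambda(y)Q^{*y}$, and the inequality $-u\log u\le uv+e^{-v}$ with $u=Q^{*y}(x)$ and $v=x+\lambda$, to get
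\[
E[\ell(S_y);B]\le(\lambda-\log\Pi_\lambda(y))\Pr(B)+E[S_y;B]+2e^{-\lambda}=o(1).
\]
Off $B$ we apply (\ref{eq:ell}) with $w=(S_y-my)/\sqrt\lambda+mz$. This variable has second moment $\sigma^2y/\lambda+m^2z^2$, and its moments are bounded when $z$ is. The upper bound and the limit follow in this range.

Finally suppose that $|y-\lambda|>\eta\lambda$, so that $z^2\ge c(y+\lambda)$. Then the upper bound follows from (\ref{eq:crude}), because $H(Q^{*y})\le1+\log(1+my)$ and $-\log\Pi_\lambda(y)\le z^2+1+\log(1+y)$.
\end{proof}

The function $\varphi$ need not be convex. The next proof uses only the convexity of its scaling limit.

\begin{proposition}\label{prop:suff}
For all large $\lambda$, every ultra-log-concave $P\ne\Pi_\lambda$ with mean $\lambda$ satisfies $\sum_yP(y)\varphi(y)<H(\mu)$.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\lambda\to\infty$. Write $P=\Pi_\lambda e^g$, where $g$ is concave with values in $[-\infty,\infty)$, and let $d=\|P-\Pi_\lambda\|_1>0$. Regard
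\[
\rho^+=\frac2d(\Pi_\lambda-P)_+,\qquad \rho^-=\frac2d(P-\Pi_\lambda)_+
\]
as probability measures in the coordinate $z$. They have equal means. The measure $\rho^-$ lives on the interval $\{g>0\}$, and $\rho^+$ lives on its complement. By assumption,
\begin{equation}\label{eq:contra}
\int\tilde\varphi\,d\rho^+\le\int\tilde\varphi\,d\rho^-.
\end{equation}

We claim that $\int z^4d\rho^-\le C$, and that one of $\rho^\pm$ is bounded by $Ce^{C|z|}\Pi_\lambda$. Each of the windows $z\in[-3,-2]$, $[-\frac12,\frac12]$, $[2,3]$ has Poisson probability at least $c$. So there is $d_0>0$ such that, if $d\le d_0$, each window contains a point where $|g|\le Cd$. Extrapolate from the first two points to the right, and from the last two to the left. Concavity gives $g\le Cd(1+|z|)$ everywhere. Hence $\rho^-\le Ce^{C|z|}\Pi_\lambda$, which proves both claims in this case.

If $d>d_0$, then $\rho^+\le C\Pi_\lambda$ and $\rho^-\le CP$. The sign pattern of $P-\Pi_\lambda$ and the equality of the means imply that $P$ precedes $\Pi_\lambda$ in the convex order \cite{whitt}. So the fourth moment of $z$ under $P$ is at most that under $\Pi_\lambda$, and the claim is proved.

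By (\ref{eq:phibounds}) and the claim, the right side of (\ref{eq:contra}) is bounded. The lower bound in (\ref{eq:phibounds}) then shows that $|z|$ is uniformly integrable under $\rho^+$. Along a subsequence, $\rho^\pm$ converge weakly to probability measures $\rho^\pm_\infty$ with equal means, at least one of which has no atoms. There are also $-\infty\le u\le v\le\infty$ such that $\rho^-_\infty$ lives on $[u,v]$ and $\rho^+_\infty$ gives no mass to $(u,v)$.

Both $u$ and $v$ are finite. Otherwise the two measures would lie on opposite sides of one point, and equality of their means would force both to be the unit mass at that point. Integrating $(z-u)(z-v)$ now gives
\[
\int z^2d\rho^+_\infty>\int z^2d\rho^-_\infty,
\]
where the inequality is strict because one measure has no atoms.

Apply Lemma~\ref{lem:phi} in (\ref{eq:contra}), using Fatou's lemma on the left and uniform integrability on the right. Since $m>0$, we obtain $\int z^2d\rho^+_\infty\le\int z^2d\rho^-_\infty$, a contradiction.
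\end{proof}

\subsection{Necessity}

In this subsection $\lambda>0$ is fixed, and constants may depend on it.

\begin{lemma}\label{lem:sub}
If $E\log X<\infty$ and (iii) fails, then $\liminf_{y\to\infty}\varphi(y)/y=0$.
\end{lemma}

\begin{proof}
Put $m(x)=E[X;X\le x]$. By dominated convergence, $\Pr(X>x)\log x\to0$ and $m(x)(\log x)/x\to0$. There is also a sequence $x\to\infty$ in the support of $Q$ along which
\begin{equation}\label{eq:seq}
\frac{m(x)}x\log\frac1{Q(x)}\to0.
\end{equation}
If $EX<\infty$, this follows from the failure of (iii). If $EX=\infty$, take points with $Q(x)\ge x^{-3}$.

The additive semigroup $\Sigma\subset\Z_+$ generated by the support of $Q$ contains every integer beyond some $w_0$, and it is generated by a finite subset $\Sigma_0$ of the support. Any representation $u=u_1+\cdots+u_r$ by points of the support gives
\begin{equation}\label{eq:rep}
\ell(u)\le\lambda+r\log r+r|\log\lambda|+\sum_{i=1}^r\log\frac1{Q(u_i)}.
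\end{equation}

Take $x$ in the sequence above and $y=x^2$. We represent $S_y$ with few jumps. Keep each $X_i$ that exceeds $x$. Replace the sum $W$ of the others by $\lfloor(W-w_0)_+/x\rfloor$ copies of $x$ and a remainder. The remainder belongs to $\Sigma$ and is less than $x+w_0$, so it is a sum of at most $x+w_0$ elements of $\Sigma_0$.

For large $x$, the total number $r$ of jumps is at most $3y$, and
\[
Er\le y\Pr(X>x)+ym(x)/x+x+w_0=o(y/\log y).
\]
The last term of (\ref{eq:rep}) has expectation at most
\[
y\sum_{u>x}Q(u)\log\frac1{Q(u)}+y\,\frac{m(x)}x\log\frac1{Q(x)}+O(x).
\]
This is $o(y)$, by (\ref{eq:seq}) and because $H(Q)<\infty$. Hence $\varphi(y)=o(y)$ along the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poi}]
Proposition~\ref{prop:suff} and (\ref{eq:cross}) show that (iii) implies (ii) and the final assertion. Clearly (ii) implies (i). Suppose that (iii) fails, and fix $\lambda>0$. We show that a truncated Poisson law violates (\ref{eq:ME}).

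By (\ref{eq:crude}), $\varphi(y)=O(y\log y)$, so $F(t)=\sum_y\Pi_t(y)\varphi(y)$ is smooth. With $S\sim\mu$ independent of $X$,
\[
F'(\lambda)=E\ell(S+X)-E\ell(S)=\sum_xQ(x)\,D(\mu(\cdot-x)\|\mu)>0.
\]
For large $j$, let $P$ be $\Pi_t$ conditioned on $\{0,\ldots,j\}$, where $t=t_j$ is chosen to make the mean equal to $\lambda$. Then $P$ is ultra-log-concave, and $t\to\lambda$ as $j\to\infty$. Writing $\delta_j=\Pi_t(j+1)$, the condition on the mean reads
\[
t-\lambda=\frac{(j+1)\delta_j}{\Pi_t([0,j])}=(1+o(1))j\delta_j .
\]
Since $\varphi\ge0$,
\[
\sum_yP(y)\varphi(y)\ge F(t)-\sum_{y>j}\Pi_t(y)\varphi(y)
\ge F(t)-\delta_j\varphi(j+1)-C\delta_j\log j .
\]
By data processing,
\[
D(C_QP\|\mu)\le D(P\|\Pi_\lambda)=\lambda\log\frac t\lambda-(t-\lambda)-\log\Pi_t([0,j])\le C\delta_j .
\]
Substituting in (\ref{eq:cross}),
\[
H(C_QP)-H(\mu)\ge\delta_j\big[(1+o(1))F'(\lambda)j-\varphi(j+1)-C\log j\big].
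\]
By Lemma~\ref{lem:sub}, the right side is positive for infinitely many $j$.
\end{proof}

\section{The Compound Binomial Distribution and Stable Limits}

Here we prove parts (a) and (b) of Theorem~\ref{thm:bin}, and then Corollary~\ref{cor:second}. Throughout, $Q$ is aperiodic with index $\alpha$, $\lambda$ is large, $n\ge\lambda+1$ and $\bar p=\lambda/n$.

Let $\delta$ be the unit mass at $0$, and put $\Delta=Q-\delta$ and $\Delta^2=\Delta*\Delta$. Set $p_i(s)=(1-s)p_i+s\bar p$. Let $\mu_s$ be the convolution of the $n$ measures $\delta+p_i(s)\Delta$, so that $\mu_0=C_Qb_{\vp}$ and $\mu_1=\CBin(n,\bar p,Q)$. Let $R_i$ and $R_{ij}$ be the same convolution with the indicated factors omitted. Then
\[
\partial_s\mu_s=\sum_i(\bar p-p_i)\Delta*R_i,\qquad R_i-R_j=(1-s)(p_j-p_i)\Delta*R_{ij}.
\]
Since $\bar p-p_i=n^{-1}\sum_j(p_j-p_i)$, it follows that
\begin{equation}\label{eq:path}
\partial_s\mu_s=\frac{1-s}n\sum_{i<j}(p_i-p_j)^2\,\Delta^2*R_{ij}.
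\end{equation}
We therefore need uniform asymptotics for
\[
T_{ij}(s)=-\sum_x(\Delta^2*R_{ij})(x)\log\mu_s(x).
\]

We use some standard facts about regular variation; see \cite{BGT} and \cite[XVII.5]{feller}. The function $h$ is regularly varying with exponent $-\alpha$, and $a_t$ is regularly varying with exponent $1/\alpha$. From the definitions and Potter's bounds, for $1\le t\le\lambda$,
\begin{equation}\label{eq:potter}
t^{-1}\le\eps_t\le t^{-1/2},\qquad
\frac{\eps_t}{\eps_\lambda}\le\frac{a_\lambda}{a_t}\le C(\lambda/t)^{2/\alpha}.
\end{equation}
Furthermore, $t\eps_t\to\infty$ if $\alpha\ge1$, while $t\eps_t$ is bounded if $\alpha<1$. Also $t\eps_t^2$ tends to $(EX)^2/EX^2<1$ if $EX^2<\infty$, and to $0$ otherwise.

\subsection{Smoothness and score bounds}

Write $\tau_x\nu=\nu(\cdot-x)$ and $\nabla\nu=\tau_1\nu-\nu$.

\begin{lemma}\label{lem:smooth}
Let $t\ge1$, and let $\nu=C_Qb$, where $b$ is a Bernoulli sum with mean at least $t/2$. Then
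\[
\|\nabla\nu\|_1\le C/a_t,\qquad\|\nabla^2\nu\|_1\le C/a_t^2,\qquad\|\Delta^2*\nu\|_1\le C\eps_t^2 .
\]
\end{lemma}

\begin{proof}
Gnedenko's local limit theorem \cite[\S50]{GKo} states that, for aperiodic $Q$ in a domain of attraction, $a_yQ^{*y}(x)-g_0((x-c_y)/a_y)\to0$ uniformly in $x$, for a stable density $g_0$ and suitable centerings $c_y$. So there is $c_0\in(0,1)$ such that, for large $y$, $Q^{*y}\ge c_0U_y$, where $U_y$ is uniform on an interval of at least $c_0a_y$ integers. Setting $d_y=\|\nabla Q^{*y}\|_1$, we get
\[
d_{y+y'}\le2/a_y+(1-c_0)d_{y'}.
\]
Choose $\eta\in(0,1)$ with $(1-c_0)(1-\eta)^{-1/\alpha}<1$, and take $y=\lfloor\eta k\rfloor$, $y'=k-y$. For large $k$ this gives $a_kd_k\le C+\vartheta\,a_{y'}d_{y'}$ with a fixed $\vartheta<1$. By induction, $d_k\le C/a_k$ for all $k\ge1$. Consequently
\[
\|\Delta*Q^{*k}\|_1\le\sum_xQ(x)\min(2,xd_k)\le C\eps_k .
\]

Splitting $Q^{*k}$ into two nearly equal factors and using (\ref{eq:potter}) gives all three bounds for $Q^{*k}$ when $k\ge t/4$. (For bounded $t$ they are trivial.) The law $b$ gives mass at most $e^{-t/16}$ to $\{k<t/4\}$, and this is negligible against any power of $t$.
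\end{proof}

To handle the logarithm in $T_{ij}$ we need bounds on ratios of measures. For a signed measure $\sigma$ and a probability measure $\mu$, let $\|\sigma\|_{q,\mu}$ be the $L^q(\mu)$ norm of $\sigma/\mu$, taken to be infinite unless $\sigma\ll\mu$. Conditional Jensen's inequality gives
\begin{equation}\label{eq:submult}
\|\sigma*\sigma'\|_{q,\mu*\mu'}\le\|\sigma\|_{q,\mu}\|\sigma'\|_{q,\mu'}.
\end{equation}
The next lemma is a discrete version of the classical fact that the second derivative of a nonnegative function controls its score; compare \cite{LV}.

\begin{lemma}\label{lem:landau}
Let $\nu$ be a probability measure on $\Z$, let $x\in\Nat$, and put $r=x\|\nabla^2\nu\|_1^{1/2}$. Then $\tau_x\nu-\nu=A_x+B_x$, where
\[
\|A_x\|_{3/2,\nu}\le Cr,\qquad0\le B_x\le\tau_x\nu,\qquad\|B_x\|_1\le6r^2 .
\]
\end{lemma}

\begin{proof}
Let $G=\tau_x\nu-\nu$ and $V(u)=G(u)-G(u+x)$, so that $\|V\|_1\le r^2$. For an integer $M\ge1$, put $W(u)=\sum_{|l|\le M}|V(u+lx)|$. Telescoping gives
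\begin{align*}
0\le\nu(u-Mx)&\le\nu(u)+MG(u)+MW(u),\\
0\le\nu(u+Mx)&\le\nu(u)-MG(u)+MW(u).
\end{align*}
Thus $|G|\le\nu/M+W$. In particular $|G|\le2W$ wherever $|G|>2\nu/M$, so
\begin{equation}\label{eq:weak}
\sum_u|G(u)|\,1\{|G(u)|>2\nu(u)/M\}\le6Mr^2 .
\end{equation}

Take $B_x=G\,1\{G>2\nu\}$ and $A_x=G-B_x$. The case $M=1$ gives the bound on $B_x$. Since $|A_x|\le2\nu$, the bound on $A_x$ is immediate if $r\ge1$. Otherwise let $M_0$ be a power of $2$ in $[1/r,2/r)$. Apply (\ref{eq:weak}) on the sets $\{2/M<|A_x|/\nu\le4/M\}$ to obtain
\[
\|A_x\|_{3/2,\nu}^{3/2}\le(2/M_0)^{3/2}+\sum_{M=2,4,\ldots,M_0}(4/M)^{1/2}\,6Mr^2\le Cr^{3/2}.\qedhere
\]
\end{proof}

Let $\beta_k=(\delta+\bar p\Delta)^{*k}$, and from now on put $q=6/5$.

\begin{lemma}\label{lem:score}
For $0\le k<n$,
\[
\|\Delta*\beta_k\|_{q,\beta_{k+1}}\le C\eps_\lambda\Big(\frac n{k+1}\Big)^C .
\]
\end{lemma}

\begin{proof}
Write $\nu=\beta_k$, $\nu^+=\beta_{k+1}$, $t=(k+1)\bar p$ and $w=(k+1)(1-\bar p)$. Then $\lambda/t=n/(k+1)$. Also $1/w\le n/(k+1)$, because $n\ge\lambda+1$.

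Realize $\nu^+$ as the law of a sum $S$ of $k+1$ independent variables with law $\delta+\bar p\Delta$. Let $N_I$ count the summands that lie in a set $I$, and let $Q_I$ be the restriction of $Q$ to $I$. For $I\subset\Nat$,
\[
E[N_I;S=u]=t\,(Q_I*\nu)(u),\qquad E[N_{\{0\}};S=u]=w\,\nu(u).
\]
Jensen's inequality gives
\begin{equation}\label{eq:count}
\|Q_I*\nu\|_{2,\nu^+}\le Q(I)+\sqrt{Q(I)/t},\qquad\|\nu\|_{2,\nu^+}^2\le1+1/w .
\end{equation}
If $t<2$, then (\ref{eq:count}) bounds the required norm by $Ct^{-1}(1+1/w)$. This suffices, since $t^{-1}\le\eps_\lambda\lambda/t$.

Suppose that $t\ge2$, and put $a=a_t$. In
\[
\Delta*\nu=\sum_xQ(x)(\tau_x\nu-\nu),
\]
the jumps $x>a$ have total probability at most $1/t$. By (\ref{eq:count}), their contribution has norm at most $Ct^{-1}(1+1/w)$.

For $x\le a$ we apply Lemma~\ref{lem:landau}, in which $r\le Cx/a$ by Lemma~\ref{lem:smooth}. H\"older's inequality with exponents $5/4$ and $5$ gives
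\[
\|A_x\|_{q,\nu^+}\le\|A_x\|_{3/2,\nu}\,\|\nu\|_{2,\nu^+}^{1/3}\le C\frac xa(1+1/w).
\]
So the terms $Q(x)A_x$ contribute at most $C\eps_t(1+1/w)$.

We group the terms $B_x$ by size. For $j\ge0$, let $u_j=2^{-j}$, let $I_j$ be the set of integers in $(u_ja/2,u_ja]$, and put
\[
\pi_j=Q(I_j),\qquad G_j=\sum_{x\in I_j}Q(x)B_x .
\]
Then $\|G_j\|_1\le C\pi_ju_j^2$ and $0\le G_j\le Q_{I_j}*\nu$. Interpolate between $L^1(\nu^+)$ and $L^2(\nu^+)$, using (\ref{eq:count}):
\[
\|G_j\|_{q,\nu^+}\le\|G_j\|_{4/3,\nu^+}
\le C\pi_ju_j+C(\pi_ju_j)^{3/4}\,t^{-1/4}\,u_j^{1/4}.
\]
Since $\sum_j\pi_ju_j\le2\eps_t$ and $1/t\le\eps_t$, the sum over $j$ is at most $C\eps_t$.

Altogether the norm is at most $C\eps_t(1+1/w)$, and (\ref{eq:potter}) completes the proof.
\end{proof}

\begin{lemma}\label{lem:second}
For $0<s<1$ and $i\ne j$, we have $\|\Delta^2*R_{ij}\|_{q,\mu_s}\le C\eps_\lambda^2s^{-C}$.
\end{lemma}

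\begin{proof}
Each factor of $\mu_s$ is a mixture,
\[
\delta+p_l(s)\Delta=s(\delta+\bar p\Delta)+(1-s)(\delta+p_l\Delta).
\]
Choosing one component independently for each $l\ne i,j$, we can write
\[
R_{ij}=E[\beta_K*\gamma],\qquad\mu_s\ge s^2E[\beta_{K+2}*\gamma],
\]
where $K\sim\mathrm{Bin}(n-2,s)$ and $\gamma$ is a random probability measure.

The function $|u|^qv^{1-q}$ is jointly convex, and it decreases in $v$. Combining this with (\ref{eq:submult}),
\[
\|\Delta^2*R_{ij}\|_{q,\mu_s}^q\le s^{-2(q-1)}E\|\Delta^2*\beta_K\|_{q,\beta_{K+2}}^q .
\]
Write $K=\lfloor K/2\rfloor+\lceil K/2\rceil$, and apply (\ref{eq:submult}) and Lemma~\ref{lem:score}. The last expectation is at most $C\eps_\lambda^{2q}E(n/(K+1))^r$ for a fixed integer $r$. Finally,
\[
E(K+1)^{-r}\le r!\,E\frac1{(K+1)\cdots(K+r)}\le\frac{r!}{((n-1)s)^r}.\qedhere
\]
\end{proof}

\subsection{The derivative of the entropy}

Abbreviate $a=a_\lambda$ and $\eps=\eps_\lambda$. Let $b=\lambda E[X;X\le a]$ if $\alpha\ge1$, and $b=0$ if $\alpha<1$. Since $\Delta^2*R_{ij}$ has total mass zero, we may replace $\log\mu_s$ by $\log(a\mu_s)$ in $T_{ij}(s)$. Put $L=|\log(a\mu_s)|$.

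\begin{lemma}\label{lem:dom}
Uniformly in $n,\vp,i,j$ and $0<s<1$,
\[
\sum_x\mu_s(x)e^{cL(x)}\le C,\qquad
\sum_x|(\Delta^2*R_{ij})(x)|\,L(x)\le C\eps^2\log(e/s).
\]
\end{lemma}

\begin{proof}
Let $S\sim\mu_s$. The jumps of size at most $a$ have a sum with variance at most $\lambda E[X^2;X\le a]\le a^2$, and with mean $b+O(a)$. For $x\ge a$ we have $\Pr(X>x)\le h(x)\le C\lambda^{-1}(x/a)^{-\alpha/2}$. So the sum of the remaining jumps has moment of order $\alpha/4$ at most
\[
\lambda E[X^{\alpha/4};X>a]\le Ca^{\alpha/4}.
\]
Hence $E(1+|S-b|/a)^{\alpha/4}\le C$.

Put $\omega(x)=a^{-1}(1+|x-b|/a)^{-2}$, so that $\sum_x\omega(x)\le C$. For $c=\alpha/16$, the Cauchy--Schwarz and Jensen inequalities give
\[
E(a\mu_s(S))^{-c}
\le\Big[E\Big(\frac{\omega(S)}{\mu_s(S)}\Big)^{2c}\Big]^{1/2}
\big[E(1+|S-b|/a)^{4c}\big]^{1/2}\le C .
\]
Also $a\mu_s\le a\|\nabla\mu_s\|_1\le C$. This proves the first assertion.

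For the second, fix $A\ge1$. Use Lemma~\ref{lem:smooth} on $\{L\le A\}$. On $\{L>A\}$, use H\"older's inequality, Lemma~\ref{lem:second} and the first assertion. The sum is then at most $C\eps^2(A+s^{-C}e^{-cA})$. Take $A$ to be a large multiple of $\log(e/s)$.
\end{proof}

\begin{proposition}\label{prop:limit}
Fix $s_0\in(0,1)$, and let $\lambda\to\infty$ along any sequence of choices of $n,\vp,i,j$ and $s\in[s_0,1)$. If $\alpha\ge1$, every limit point of $T_{ij}(s)/\eps^2$ lies in a compact subset of $(0,\infty)$ that depends only on $Q$. If $\alpha<1$, then $\lambda^2T_{ij}(s)\to\kappa_\alpha$.
\end{proposition}

\begin{proof}
We rescale all measures by $x\mapsto(x-b)/a$. For fixed $\theta$, let $\zeta=Ee^{i\theta X/a}-1=O(\eps)$. The rescaled characteristic function of $\mu_s$ is
\[
e^{-i\theta b/a}\prod_l(1+p_l(s)\zeta)
=\exp\Big\{\lambda\zeta-\frac{i\theta b}a-\frac{\zeta^2}2\sum_lp_l(s)^2+O(\lambda\eps^3)\Big\},
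\]
and $\lambda\eps^3\to0$. By the classical limit theorem \cite[XVII.5]{feller}, $\lambda\zeta-i\theta b/a\to\psi(\theta)$, where $e^\psi$ is the characteristic function of an $\alpha$-stable law. This law is standard normal if $\alpha=2$, and is that of a positive multiple of $Z_\alpha$ if $\alpha<1$. If $\alpha\ge1$, then $\zeta=i\theta\eps+O(1/\lambda)$, so $\zeta/\eps\to i\theta$.

When $EX^2=\infty$, the term in $\zeta^2$ vanishes in the limit. When $EX^2<\infty$, pass to a subsequence on which $\eps^2\sum_lp_l(s)^2$ converges to some $\rho\in[0,(EX)^2/EX^2]$. The limit law is then normal with variance $1-\rho$, which is bounded away from $0$.

In either case, denote the limit density by $g$. Since $\|\nabla\mu_s\|_\infty\le\|\nabla^2\mu_s\|_1\le C/a^2$, weak convergence implies that
\begin{equation}\label{eq:llt}
a\mu_s(x)-g((x-b)/a)\to0
\end{equation}
uniformly for bounded $(x-b)/a$.

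Let $\sigma_\lambda$ be the rescaled version of $\eps^{-2}\Delta^2*R_{ij}$ if $\alpha\ge1$, and of $\lambda^2\Delta^2*R_{ij}$ if $\alpha<1$. These signed measures have bounded total variation, by Lemma~\ref{lem:smooth}. Their Fourier transforms converge pointwise to $-\theta^2\hat g$ and $\psi^2\hat g$, respectively. Hence they converge vaguely to the measure with density
\[
\sigma=g''\quad(\alpha\ge1),\qquad
\sigma=\partial_\tau^2g_\tau\big|_{\tau=1}\quad(\alpha<1),
\]
where $\hat g_\tau=e^{\tau\psi}$.

Let $\chi$ be continuous, with $0\le\chi\le1$ and compact support inside $\{g>0\}$. By (\ref{eq:llt}),
\[
-\int\chi\log(a\mu_s)\,d\sigma_\lambda\to-\int\chi\,\sigma\log g .
\]
Lemmas~\ref{lem:second} and~\ref{lem:dom} and H\"older's inequality bound the remaining part:
\[
\limsup\int(1-\chi)L\,d|\sigma_\lambda|\le Cs_0^{-C}\Big(\int(1-\chi)g\Big)^{1/12}.
\]
Letting $\chi$ increase to the indicator of $\{g>0\}$, we find that the normalized $T_{ij}(s)$ converges to $-\int\sigma\log g$. In this integral and those below, absolute convergence and the vanishing of boundary terms follow from the tail expansions of stable densities and their derivatives \cite[Section~2.5]{zolotarev}.

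If $\alpha\ge1$, then $-\int g''\log g=J(g)$. This is a fixed positive number when $EX^2=\infty$, and it equals $1/(1-\rho)$ otherwise.

If $\alpha<1$, substitute $x=e^y$, and let $f(y)=e^yg(e^y)$, so that $J(f)=I_\alpha$. By stability, $g_\tau(x)\,dx$ becomes $f(y-\alpha^{-1}\log\tau)\,dy$. Also $-\log g(x)=y-\log f(y)$. Therefore
\[
-\int\sigma\log g=\int\Big(\frac{f''}{\alpha^2}+\frac{f'}\alpha\Big)(y-\log f)\,dy
=\frac{I_\alpha}{\alpha^2}-\frac1\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bin}(a) and (b)]
For each $x$, $\mu_s(x)$ is a polynomial in $s$ that is either identically zero or positive on $(0,1)$. Integrate the derivative of $-\mu_s(x)\log\mu_s(x)$ using (\ref{eq:path}), and sum over $x$. Lemmas~\ref{lem:smooth} and~\ref{lem:dom} justify exchanging the sum and the integral, and we obtain
\[
H(\mu_1)-H(\mu_0)=\frac1n\sum_{i<j}(p_i-p_j)^2\int_0^1(1-s)T_{ij}(s)\,ds .
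\]
The weights $n^{-1}(p_i-p_j)^2$ sum to $\sum_i(p_i-\bar p)^2$. So $\Gamma(\vp)$ is an average of the integrals on the right.

By Lemma~\ref{lem:dom}, the range $s<s_0$ contributes at most $C\eps^2s_0\log(e/s_0)$ in absolute value. On $[s_0,1)$, Proposition~\ref{prop:limit} applies uniformly, because the sequence in it was arbitrary. Let $\lambda\to\infty$ and then $s_0\to0$, recalling that $\lambda\eps$ is bounded when $\alpha<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
By Theorem~\ref{thm:bin}, whose part (c) is proved in Section~5, there is $\lambda_0$ beyond which $\Gamma(\vp)$ always has the sign of $\alpha-1/2$. This gives the statement about $\Pc_n(\lambda)$. For $n\ge\lambda$, apply it to $(\lambda/n,\ldots,\lambda/n,0)\in\Pc_{n+1}(\lambda)$ to get strict monotonicity.

The laws $\CBin(n,\lambda/n,Q)$ converge pointwise to $\CPo(\lambda,Q)$, and they are bounded by $e^\lambda\CPo(\lambda,Q)$. The limit has finite entropy, so the entropies converge by dominated convergence. Any $\vp\in\Pc_k(\lambda)$ can be padded with zeros, and the formulas for the supremum and the infimum follow.
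\end{proof}

\section{The Critical Index}

The sign of $\kappa_\alpha$ is decided by two competing terms. The term $-1/\alpha$ reflects the concavity of entropy in the number of jumps. The term $I_\alpha/\alpha^2$ measures how much the sum reveals about that number. They can be compared without a formula for the stable density.

\begin{proof}[Proof of Theorem~\ref{thm:bin}(c)]
For $\alpha,\beta\in(0,1)$ and independent $Z_\alpha,Z_\beta$,
\[
E\exp(-uZ_\beta Z_\alpha^{1/\beta})=E\exp(-u^\beta Z_\alpha)=e^{-u^{\alpha\beta}}.
\]
This is the classical subordination identity. It says that $\log Z_{\alpha\beta}$ has the law of $\beta^{-1}\log Z_\alpha+\log Z_\beta$. Adding an independent variable cannot increase Fisher information, so $I_{\alpha\beta}\le\beta^2I_\alpha$. Thus $I_\alpha/\alpha^2$ is nondecreasing in $\alpha$.

The variable $Z_{1/2}$ has the law of $1/(4G)$, where $G$ is gamma distributed with shape $1/2$. The density of $\log G$ is proportional to $\exp(y/2-e^y)$, so $I_{1/2}=\mathrm{Var}(G)=1/2$. Hence $I_\alpha/\alpha^2=2$ at $\alpha=1/2$, and
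\[
\kappa_\alpha\ge2-\frac1\alpha\quad\text{for }\alpha\ge\frac12,\qquad
\kappa_\alpha\le2-\frac1\alpha\quad\text{for }\alpha\le\frac12 .\qedhere
\]
\end{proof}

The value $1/2$ cannot be added to either case of Corollary~\ref{cor:second}.

\begin{proposition}
There are an aperiodic $Q$ with index $1/2$ and integers $\lambda_k\to\infty$ such that the differences
\[
H\Big(\CBin\Big(2\lambda_k+1,\frac{\lambda_k}{2\lambda_k+1},Q\Big)\Big)
-H\Big(\CBin\Big(2\lambda_k,\frac12,Q\Big)\Big)
\]
alternate in sign.
\end{proposition}

\begin{proof}
Define $Q$ by $\Pr(X>x)=\prod_{y=1}^x(1-\alpha(y)/y)$, where
\[
\alpha(y)=\alpha_k:=\frac12+\frac{(-1)^k}{k+6}\qquad\text{for }y_k\le y<y_{k+1},
\]
and $1=y_0<y_1<\cdots$ are to be chosen. This law has full support. Since $\alpha(y)\to1/2$, it has index $1/2$.

Suppose that $y_0,\ldots,y_k$ have been chosen. Keeping $\alpha(y)=\alpha_k$ for all $y\ge y_k$ gives a law with index $\alpha_k$. For that law, Corollary~\ref{cor:second} provides an integer $\lambda_k>k$ at which the difference has the sign of $(-1)^k$.

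All the laws in the construction satisfy $\Pr(X>x)\le x^{-1/3}$. So, for fixed $\lambda_k$, the two compound binomials have uniformly bounded moments of order $1/4$, and their entropies are continuous under pointwise convergence of $Q$. If $y_{k+1}$ is large enough, the sign is therefore preserved under all later choices.
\end{proof}

\section{Applications to Combinatorics}

Choose an independent set uniformly at random from a finite matroid or a finite claw-free graph, and let $\lambda$ be its expected size. Give its elements i.i.d.\ weights with law $Q$, and let $W$ be the total weight. For log-concave $Q$, a bound on $H(W)$ was given in \cite{JKM}. In the matroid case it was conditional on Mason's conjecture, which has since been proved \cite{ALOV,BH}: the size of the random independent set is ultra-log-concave. In a claw-free graph the independence polynomial has only real roots \cite{CS}, so the size is a Bernoulli sum. Theorem~\ref{thm:poi} and Corollary~\ref{cor:second} therefore give the following.

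\begin{corollary}
For all $\lambda$ beyond a threshold that depends only on $Q$, we have $H(W)\le H(\CPo(\lambda,Q))$ in each of these cases:
\begin{itemize}
\item[(a)] for all matroids and all claw-free graphs, if $Q$ has a finite exponential moment;
\item[(b)] for all claw-free graphs, if $Q$ is aperiodic with index greater than $1/2$.
\end{itemize}
If $Q$ is aperiodic with index less than $1/2$, the reverse inequality holds for all claw-free graphs with $\lambda$ beyond such a threshold.
\end{corollary}

\section{Extensions and Conclusions}

Theorem~\ref{thm:poi} determines which jump distributions with a logarithmic moment ever give the compound Poisson law maximal entropy among ultra-log-concave compounds. Corollary~\ref{cor:second} determines the direction in which entropy moves in the compound Poisson limit theorem, for aperiodic jumps attracted to any stable law of index other than $1/2$.

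These results do not decide the question of \cite{JKM} for every individual pair $(\lambda,Q)$. Apart from the necessity in Theorem~\ref{thm:poi}, which holds at all intensities, they require $\lambda\ge\lambda_0(Q)$, and our compactness arguments give no explicit value of $\lambda_0(Q)$. Chi's example shows that some lower bound on $\lambda$ is needed.

Aperiodicity is also needed in Theorem~\ref{thm:bin}. Take $Q$ uniform on $\{1,3\}$, $\lambda$ a large integer, $n=\lambda+1$ and $\vp=(1,\ldots,1,\frac12,\frac12)$. The parity of the compound Bernoulli sum is uniform, while the two parities of the compound binomial have probabilities close to $(1\pm e^{-2})/2$. By the local limit theorem, the conditional entropies given the parity differ by $o(1)$. So the compound binomial is not the maximizer.

Two extensions seem natural. We expect the increasing case of Corollary~\ref{cor:second} to hold for every aperiodic $Q$ with finite mean, without regular variation. For jumps of both signs, the computation in Proposition~\ref{prop:limit} suggests that, when the limit is strictly stable, the direction of monotonicity is decided by comparing $\alpha$ with the Fisher information of the stable scale family. We have not proved either statement.

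\end{document}
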